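\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sn}{\mathrm{SN}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\WT}{\mathrm{WT}}
\newcommand{\rpc}{\cN_G^{\mathrm{RPC}}}
\newcommand{\ult}{\Sigma_\cU^G}
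\newcommand{\ulim}{\lim\nolimits_\cU}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{A short proof of compactness for the space of weak types of flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zucker showed that for a locally Roelcke precompact group, weak types classify Urysohn flows up to weak equivalence, and that the weak types of flows with a given Urysohn modulus form a compact Hausdorff space. For a locally compact group, this covers all flows. We give a short, self-contained proof. The topology is defined by an explicit subbase, and one construction of factor maps yields both the classification and the Hausdorff property.
\end{abstract}

\section{Introduction}

Weak containment compares two actions of a group by asking whether each finite piece of one can be imitated in the other. The notion comes from representation theory, and Kechris \cite{Kechris} adapted it to probability measure preserving actions; see \cite{BK} for a survey. Ab\'ert and Elek \cite{AE} proved that the weak equivalence classes of such actions of a countable group form a compact space. Limits in this space can be computed by taking ultraproducts (see also Carderi \cite{Carderi}).

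In topological dynamics, Elek \cite{Elek} introduced weak containment for Cantor actions of countable groups. Building on Bankston's ultracoproducts of compact spaces \cite{Bankston}, Zucker \cite{Z} defined it for flows of an arbitrary topological group $G$. Thornton \cite{Thornton} gives several equivalent descriptions when $G$ is countable and discrete, and Basso and Zucker \cite{BZ} apply ultracoproducts to universal minimal flows. The main result of \cite{Z}, namely Theorems 8.5 and 8.7 together with their locally compact case, concerns locally Roelcke precompact groups. It attaches to each flow a combinatorial invariant, the \emph{weak type}, and makes three assertions. First, among \emph{Urysohn} flows, weak containment is the same as inclusion of weak types. Second, for each modulus $\zeta$, the weak types of $\zeta$-Urysohn flows carry a unique compact Hausdorff topology in which ultracoproducts compute ultralimits, and this topology is metrizable when $G$ is separable and metrizable. Third, when $G$ is locally compact, one modulus works for all flows.

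In this paper, we give a simpler proof of all three assertions (Theorems~\ref{Thm:Classification} and \ref{Thm:Topology} and Corollary~\ref{Cor:LC}). The difficulty is that weak types satisfy only half of \L o\'s's theorem: a finite configuration of open sets passes from an ultracoproduct to most of its terms, but not conversely. The proof in \cite{Z} establishes a partial converse in which neighborhoods of the identity shrink. It uses this and the classification to retract the closure of the set of weak types in a product space onto that set, and then shows that the quotient topology is Hausdorff. We use none of these steps. Instead we consider a second way of realizing a configuration, in which the sets are separated by functions with a prescribed modulus of continuity. Such realizations pass to ultracoproducts with no loss, simply by the definition of the ultracoproduct. We declare ordinary realizability to be an open condition and the second kind to be a closed condition. A single statement, Proposition~\ref{Prop:Factor}, then gives the classification and shows that these conditions separate weak types. Metrizability follows by counting the conditions.

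Two other parts of the argument become elementary. The Vietoris continuity of orbit relations \cite[Proposition 7.4]{Z} is replaced by a direct compactness argument. The locally compact case, which in \cite{Z} goes through lower semi-continuous metrics and Ben Yaacov's topometric Tietze theorem \cite{BY}, is handled by an infimal convolution in the manner of McShane \cite{McShane}.

We do keep several ideas from \cite{Z}. Lemma~\ref{Lem:Apart}, Corollary~\ref{Cor:Urysohn} and Proposition~\ref{Prop:Los} are versions of its Propositions 7.6, 7.10 and 8.6(1), and Roelcke precompactness enters in the same way as there. The index set and the formula for the map in Proposition~\ref{Prop:Factor} are adapted from the proof of its Theorem 8.5, and are an instance of Robinson's method of diagrams. All of these statements are proved below, using only Gelfand duality and basic general topology.

\subsection{Notation and conventions}

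Throughout, $G$ is a Hausdorff topological group with identity $e_G$, and $\cN(G)$ is a fixed base at $e_G$ consisting of symmetric open sets. A \emph{flow} is a non-empty compact Hausdorff space with a continuous action of $G$. A \emph{$G$-map} is a continuous equivariant map, and a \emph{factor map} is a surjective $G$-map. We write $\op(X)$ for the collection of non-empty open subsets of $X$. By continuity and compactness, if $P'$ is a neighborhood of a closed set $K$ in a flow, then $VP\subseteq P'$ for some $V\in\cN(G)$ and some open $P\supseteq K$.

The set $\sn(G)$ of \emph{seminorms} consists of the bounded continuous $\sigma\colon G\to[0,\infty)$ satisfying $\sigma(e_G)=0$, $\sigma(g^{-1})=\sigma(g)$ and $\sigma(gh)\le\sigma(g)+\sigma(h)$. A function $p$ on a flow is \emph{$\sigma$-Lipschitz} if $|p(gx)-p(x)|\le\sigma(g)$ for all $g$ and $x$. Given an ultrafilter $\cU$ on a set $I$, a statement holds for \emph{most} $i\in I$ if it holds on a member of $\cU$.

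\section{Ultracoproducts and limits of sets}
\label{Sec:Ultra}

Let $\la X_i: i\in I\ra$ be flows, and let $\cU$ be an ultrafilter on $I$. Consider the $C^*$-algebra of bounded continuous functions $p$ on $\bigsqcup_i X_i$ for which the map $g\mapsto p(g\,\cdot)$ is norm continuous. Its Gelfand space $Z$ is a flow, the maximal $G$-compactification of $\bigsqcup_i X_i$ \cite{deVries}. Any continuous function on one $X_i$, extended by zero, lies in the algebra, so the $X_i$ sit in $Z$ as disjoint subflows with dense union. For $J\subseteq I$, the indicator function of $\bigcup_{i\in J}X_i$ also lies in the algebra, so $Z_J:=\ol{\bigcup_{i\in J}X_i}$ is clopen and invariant. We keep the notation $Z$ and $Z_J$ whenever such a tuple of flows is given.

\begin{defin}
The \emph{ultracoproduct} of the $X_i$ is the subflow $\ult X_i=\bigcap_{J\in\cU}Z_J$, that is, the fiber over $\cU$ of the natural map $Z\to\beta I$. If every $X_i$ equals $Y$, it is an \emph{ultracopower} of $Y$. We write $X\preceq_G Y$, and call this relation \emph{weak containment}, if some ultracopower of $Y$ factors onto $X$. Two flows are \emph{weakly equivalent} if each is weakly contained in the other.
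\end{defin}

\begin{defin}
Let $\sigma\in\sn(G)$ and $0<c<1$. Subsets $K, L$ of a flow $X$ are \emph{$(\sigma,c)$-separable} if some continuous $\sigma$-Lipschitz $p\colon X\to[0,1]$ equals $0$ on $K$ and $c$ on $L$.
\end{defin}

Given sets $K_i\subseteq X_i$, defined for most $i$, put
\[
\ulim K_i=\bigcap_{J\in\cU}\ol{\bigcup_{i\in J}K_i}.
\]
A point of $Z$ belongs to this set iff each of its neighborhoods meets most $K_i$.

\begin{lemma}
\label{Lem:Limits}
Write $X=\ult X_i$.
\begin{enumerate}
\item An open subset of $Z$ which contains $X$ contains $Z_J$ for some $J\in\cU$. An open subset of $Z$ which meets $X$ meets most $X_i$.
\item The set $\ulim K_i$ is a closed subset of $X$. It is non-empty if most $K_i$ are, and it equals $X$ if $K_i=X_i$ for most $i$. The operation $\ulim$ commutes with translations and with finite unions.
\item If $K_i, L_i$ are $(\sigma,c)$-separable in $X_i$ for most $i$, then $\ulim K_i$ and $\ulim L_i$ are $(\sigma,c)$-separable in $X$.
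\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from the compactness of $Z$ and the two descriptions of $\ulim$. For (3), choose a separating function $p_i$ whenever there is one, and put $p_i=0$ otherwise. The union of the $p_i$ is bounded, continuous and $\sigma$-Lipschitz, so it extends continuously to $Z$. By continuity, the extension is $\sigma$-Lipschitz, takes values in $[0,1]$, and equals $0$ on $\ulim K_i$ and $c$ on $\ulim L_i$.
\end{proof}

\section{LRPC groups and Urysohn flows}
\label{Sec:LRPC}

A set $U\subseteq G$ is \emph{Roelcke precompact} if for each $V\in\cN(G)$, we have $U\subseteq VFV$ for some finite $F\subseteq G$. Let $\rpc$ be the set of Roelcke precompact members of $\cN(G)$. \textbf{From now on, $G$ is locally Roelcke precompact (LRPC)}, meaning that $\rpc$ is non-empty, and hence is a base at $e_G$.

\begin{defin}
Let $U\in\cN(G)$. Subsets $A, B$ of a flow $X$ are \emph{$U$-apart in $X$} if there are open sets $P\supseteq\ol A$ and $Q\supseteq\ol B$ in $X$ with $UP\cap Q=\emptyset$. By the tube lemma, this holds iff $\ol A\times\ol B$ misses the closed relation $R_U^X=\ol{\{(x,gx):x\in X,\ g\in U\}}$.

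Given a function $\zeta\colon\rpc\to\sn(G)$, the flow $X$ is \emph{$\zeta$-Urysohn} if for all $U\in\rpc$ and $0<c<1$, any two sets which are $U$-apart in $X$ are $(\zeta(U),c)$-separable. It is \emph{Urysohn} if it is $\zeta$-Urysohn for some $\zeta$.
\end{defin}

In \cite{Z}, the open unit ball of each $\zeta(U)$ is required to be Roelcke precompact; we will not need this restriction. Being $U$-apart passes to preimages under $G$-maps, and in particular to traces on subflows. Disjoint closed sets are $U$-apart for all small enough $U$. The role of Roelcke precompactness is the following lemma.

\begin{lemma}
\label{Lem:Apart}
Let $U\in\rpc$. If $A, B$ are $U$-apart in $X=\ult X_i$, then they are $U$-apart in $Z$.
\end{lemma}

\begin{proof}
As $R_U^X$ is closed in $Z^2$, the sets $\ol A,\ol B$ have closed neighborhoods $P',Q'$ in $Z$ such that $P'\times Q'$ misses $R_U^X$. Choose $V\in\cN(G)$ and open sets $P\supseteq\ol A$, $Q\supseteq\ol B$ in $Z$ with $VP\subseteq P'$ and $VQ\subseteq Q'$. There is a finite $F\subseteq U$ with $U\subseteq VFV$: take $V_0\in\cN(G)$ with $V_0^2\subseteq V$, cover $U$ by finitely many sets $V_0fV_0$ which meet $U$, and pick an element of $U$ from each.

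Since $F\subseteq U$ and $X$ is invariant, the closed set $FP'\cap Q'$ misses $X$. It therefore misses $Z_J$ for some $J\in\cU$. Now $P\cap Z_J$ and $Q$ show that $A,B$ are $U$-apart in $Z$. Indeed, if $z\in P\cap Z_J$ and $vfwz\in Q$ with $v,w\in V$ and $f\in F$, then $fwz\in FP'\cap Q'\cap Z_J$, which is impossible.
\end{proof}

\begin{cor}
\label{Cor:Urysohn}
If each $X_i$ is $\zeta$-Urysohn, then so is $\ult X_i$.
\end{cor}

\begin{proof}
Let $A,B$ be $U$-apart in $\ult X_i$. By Lemma~\ref{Lem:Apart} and normality, they have open neighborhoods $P,Q$ in $Z$ which are themselves $U$-apart. So $P\cap X_i$ and $Q\cap X_i$ are $(\zeta(U),c)$-separable for every $i$ and $c$. Their limits contain $A$ and $B$ by Lemma~\ref{Lem:Limits}(1), and are $(\zeta(U),c)$-separable by Lemma~\ref{Lem:Limits}(3).
\end{proof}

In a locally compact group, a set is Roelcke precompact iff it has compact closure. In particular, such groups are LRPC.

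\begin{prop}
\label{Prop:LC}
If $G$ is locally compact, there is $\zeta$ such that every flow is $\zeta$-Urysohn and the open unit ball of each $\zeta(U)$ is contained in $U$.
\end{prop}

\begin{proof}
Given $U\in\rpc$, take a continuous $u\colon G\to[0,1]$ which equals $1$ at $e_G$ and vanishes off $U$. Having compact support, $u$ is uniformly continuous, so $\sigma(g)=\sup_h|u(gh)-u(h)|$ is a seminorm. It equals $1$ off $U$. Put $\zeta(U)=\sigma$.

Let $A,B$ be $U$-apart in a flow $X$. As $U$ is symmetric, $\ol A\cap\ol{UB}=\emptyset$, so some continuous $f\colon X\to[0,1]$ equals $0$ on $A$ and $1$ on $UB$. Define
\[
p(x)=\inf_{g\in G}\big(f(gx)+\sigma(g)\big).
\]
Then $0\le p\le f$, and $p$ is $\sigma$-Lipschitz by the triangle inequality. The terms with $g\notin U$ are at least $1$. Hence $p=1$ on $B$, and the infimum may be taken over the compact set $\ol U$, which makes $p$ continuous. For each $0<c<1$, the function $cp$ separates $A$ and $B$ as required.
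\end{proof}

\section{Weak types}
\label{Sec:Types}

\subsection{Two kinds of realization}

\begin{defin}
\label{Def:Type}
Let $H\subseteq G$ and $\cB\subseteq\rpc$. An \emph{$(H,\cB)$-pattern} $\bM$ consists of a set $M$ of \emph{vertices}, a family of non-empty finite subsets of $M$ called \emph{covers}, and a set of \emph{edges} $(a,b,g,U)\in M^2\times H\times\cB$. It is \emph{finite} if it has finitely many vertices and edges. A \emph{realization} of $\bM$ in a flow $X$ is a tuple $\la A_a:a\in M\ra$ of distinct members of $\op(X)$ such that:
\begin{itemize}
\item $\bigcup_{a\in S}A_a=X$ for each cover $S$;
\item $gA_a$ and $A_b$ are $U$-apart for each edge $(a,b,g,U)$.
\end{itemize}
Let $\mathrm{Pat}(H,\cB)$ be the set of finite $(H,\cB)$-patterns whose vertex set is a natural number, and let $\tp_{H,\cB}(X)$ consist of those which $X$ realizes. The \emph{weak type} of $X$ is $\tp_G(X):=\tp_{G,\rpc}(X)$.
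\end{defin}

\begin{rem}
This is \cite[Definition 8.4]{Z} in different notation. There an edge is recorded by a relation $E_{g,U}(a,b)$, whose meaning, as used in the proof of \cite[Theorem 8.5]{Z}, is that $\ol{gA_a}\times\ol{A_b}$ misses $R_U^X$. A cover is recorded by a relation $C_n$ holding on an enumeration of it. Forgetting the enumerations maps these structures onto patterns without changing their realizations. So the two versions of the weak type determine each other and satisfy the same inclusions.
\end{rem}

Realizations pass from an ultracoproduct to its terms.

\begin{prop}
\label{Prop:Los}
If $X$ is a factor of $\ult X_i$, then each $\bM\in\tp_G(X)$ is realized by most $X_i$.
\end{prop}

\begin{proof}
Realizations pull back along factor maps, so we may assume $X=\ult X_i$. Let $\la A_a\ra$ realize $\bM$ in $X$, and choose open $P_a\subseteq Z$ with $P_a\cap X=A_a$. Applying Lemma~\ref{Lem:Apart} once for each edge $(a,b,g,U)$, shrink these sets, keeping their traces on $X$, so that $UgP_a\cap P_b=\emptyset$.

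Each $P_a$ is the directed union of the open sets $B_a$ with $\ol{B_a}\subseteq P_a$. By compactness, we can choose such $B_a$ so large that $X\subseteq\bigcup_{a\in S}B_a$ for each cover $S$, and that $B_a$ meets $A_a$ and every non-empty set of the form $A_a\setminus A_b$. Then for $a\ne b$, one of the open sets $B_a\setminus\ol{B_b}$ and $B_b\setminus\ol{B_a}$ meets $X$. By Lemma~\ref{Lem:Limits}(1), for most $i$ the sets $B_a\cap X_i$ are non-empty and distinct and satisfy the cover conditions. They satisfy the edge conditions because $gB_a$ and $B_b$ are $U$-apart in $Z$ for each edge $(a,b,g,U)$.
\end{proof}

We now introduce realizations which pass in the opposite direction.

\begin{defin}
Let $\eta\colon\cB\to\sn(G)$. An \emph{$\eta$-realization} of an $(H,\cB)$-pattern $\bM$ in a flow $X$ is a tuple $\la K_a:a\in M\ra$ of non-empty closed subsets of $X$, not necessarily distinct, such that:
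\begin{itemize}
\item $\bigcup_{a\in S}K_a=X$ for each cover $S$;
\item $gK_a$ and $K_b$ are $(\eta(U),1/2)$-separable for each edge $(a,b,g,U)$.
\end{itemize}
\end{defin}

Taking closures, we see that \emph{a $\zeta$-Urysohn flow $\zeta$-realizes every pattern that it realizes}.

\begin{lemma}
\label{Lem:Up}
Suppose that for most $i$, the flow $X_i$ $\eta$-realizes a pattern $\bM_i$. If each vertex, cover and edge of a pattern $\bM$ belongs to most $\bM_i$, then $\ult X_i$ $\eta$-realizes $\bM$.
\end{lemma}

\begin{proof}
If $\la K_a^i\ra$ are the given $\eta$-realizations, take $K_a=\ulim K_a^i$ and apply items (2) and (3) of Lemma~\ref{Lem:Limits}.
\end{proof}

\subsection{Weak containment}

In this subsection, $H\subseteq G$ is a dense set and $\cB\subseteq\rpc$ is a base at $e_G$.

\begin{prop}
\label{Prop:Factor}
Let $X$ be a flow, $\cK$ a class of flows, and $\eta\colon\cB\to\sn(G)$. If each member of $\tp_{H,\cB}(X)$ is $\eta$-realized by some member of $\cK$, then $X$ is a factor of an ultracoproduct of members of $\cK$.
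\end{prop}

\begin{proof}
Let $\bD$ be the $(H,\cB)$-pattern on $\op(X)$ whose covers are the finite open covers of $X$, and whose edges are all $(A,B,g,U)$ with $gA$ and $B$ $U$-apart. Let $I$ be the directed set of finite subpatterns of $\bD$, and let $\cU$ be an ultrafilter containing $\{i:i\supseteq j\}$ for every $j\in I$. After renaming vertices, each $i\in I$ belongs to $\tp_{H,\cB}(X)$, so it is $\eta$-realized by some $Y_i\in\cK$. By Lemma~\ref{Lem:Up}, the whole of $\bD$ has an $\eta$-realization $\la K_A:A\in\op(X)\ra$ in $Y=\ult Y_i$. Put
\[
\Gamma=\{(y,x)\in Y\times X: y\in K_A\text{ for every open }A\ni x\}.
\]
This relation is closed, since its complement is $\bigcup_A (Y\setminus K_A)\times A$. Each $y\in Y$ is related to some $x$, since the family $\{A:y\notin K_A\}$ contains no finite cover of $X$ and so does not cover $X$. Moreover, for $g\in H$ we have
\begin{equation}
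y\in K_A\ \text{ and }\ (gy,x')\in\Gamma\quad\Longrightarrow\quad x'\in g\ol A.\tag{$*$}
\end{equation}
Otherwise, take an open $B\ni x'$ with $g\ol A\cap\ol B=\emptyset$. Then $(A,B,g,U)$ is an edge of $\bD$ for some $U\in\cB$, so $gK_A$ and $K_B$ are disjoint, although both contain $gy$.

If $g\in H$ and both $(y,x)$ and $(gy,x')$ lie in $\Gamma$, then $(*)$, applied to all neighborhoods $A$ of $x$, gives $x=g^{-1}x'$. As such an $x'$ exists, $x$ is determined by $y$. Thus $\Gamma$ is the graph of a map $\phi\colon Y\to X$ commuting with each $g\in H$. It is continuous because its graph is closed, and hence is equivariant because $H$ is dense. Finally, $(*)$ gives $\emptyset\ne\phi[K_A]\subseteq\ol A$ for every $A\in\op(X)$, so the closed set $\phi[Y]$ is all of $X$.
\end{proof}

Given $\xi\colon\cB\to\rpc$ and an $(H,\cB)$-pattern $\bM$, let $\xi^*(\bM)$ be the result of replacing each edge $(a,b,g,U)$ by $(a,b,g,\xi(U))$. The following contains \cite[Theorem 8.5]{Z}.

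\begin{theorem}
\label{Thm:Classification}
Let $X$ and $Y$ be flows of the LRPC group $G$.
\begin{enumerate}
\item If $X\preceq_G Y$, then $\tp_G(X)\subseteq\tp_G(Y)$.
\item If $Y$ is Urysohn and $\xi^*[\tp_{H,\cB}(X)]\subseteq\tp_G(Y)$ for some $\xi\colon\cB\to\rpc$, then $X\preceq_G Y$.
\end{enumerate}
Thus for Urysohn $Y$, the conditions $X\preceq_G Y$, $\tp_G(X)\subseteq\tp_G(Y)$ and $\tp_{H,\cB}(X)\subseteq\tp_{H,\cB}(Y)$ are equivalent, and each of $\tp_G$ and $\tp_{H,\cB}$ classifies Urysohn flows up to weak equivalence.
\end{theorem}

\begin{proof}
Item (1) is a case of Proposition~\ref{Prop:Los}. For (2), if $Y$ is $\zeta$-Urysohn and realizes $\xi^*(\bM)$, then it $(\zeta\circ\xi)$-realizes $\bM$. So Proposition~\ref{Prop:Factor} applies with $\cK=\{Y\}$ and $\eta=\zeta\circ\xi$.
\end{proof}

\subsection{The space of weak types}

Let $\WT_\zeta(G)$ be the set of weak types of $\zeta$-Urysohn flows. We now prove \cite[Theorem 8.7]{Z}.

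\begin{theorem}
\label{Thm:Topology}
Let $G$ be LRPC and $\zeta\colon\rpc\to\sn(G)$. Then $\WT_\zeta(G)$ has a unique compact Hausdorff topology such that
\[
\ulim\tp_G(X_i)=\tp_G(\ult X_i)
\]
for all $\zeta$-Urysohn flows $\la X_i:i\in I\ra$ and all ultrafilters $\cU$ on $I$. If $G$ is separable and metrizable, then $\WT_\zeta(G)$ is metrizable.
\end{theorem}

\begin{proof}
Write $W=\WT_\zeta(G)$. All flows in this proof are $\zeta$-Urysohn, as are their ultracoproducts by Corollary~\ref{Cor:Urysohn}. Fix a dense $H\subseteq G$ and a base $\cB\subseteq\rpc$ at $e_G$, both countable if $G$ is separable and metrizable. For $\bM\in\mathrm{Pat}(H,\cB)$, put
\[
O_\bM=\{\tp_G(X): X\text{ realizes }\bM\},\qquad
C_\bM=\{\tp_G(X): X\text{ $\zeta$-realizes }\bM\}.
\]
So $t\in O_\bM$ iff $\bM\in t$, while $t\in C_\bM$ iff \emph{some} flow of type $t$ $\zeta$-realizes $\bM$. We have $O_\bM\subseteq C_\bM$. Give $W$ the coarsest topology in which each $O_\bM$ is open and each $C_\bM$ is closed.

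\begin{claim}
Let $s,t\in W$. If $t\in C_\bM$ whenever $s\in O_\bM$, then $s\subseteq t$.
\end{claim}

Indeed, by Proposition~\ref{Prop:Factor}, a flow of type $s$ is a factor of an ultracoproduct of flows of type $t$, and Proposition~\ref{Prop:Los} gives $s\subseteq t$.

The topology is therefore Hausdorff: if $s\not\subseteq t$, then for some $\bM$, the sets $O_\bM$ and $W\setminus C_\bM$ are disjoint neighborhoods of $s$ and $t$.

We check the limit formula on the subbase. Let $s=\tp_G(\ult X_i)$. If $s\in O_\bM$, then most $\tp_G(X_i)$ lie in $O_\bM$ by Proposition~\ref{Prop:Los}. Next suppose that most $\tp_G(X_i)$ lie in $C_\bM$; we must show that $s\in C_\bM$. Choose flows $Y_i$ with $\tp_G(Y_i)=\tp_G(X_i)$, most of which $\zeta$-realize $\bM$. Then $t:=\tp_G(\ult Y_i)$ lies in $C_\bM$ by Lemma~\ref{Lem:Up}. Whenever $s\in O_\bN$, most $X_i$ realize $\bN$, hence so do most $Y_i$, and Lemma~\ref{Lem:Up} gives $t\in C_\bN$. By the claim, $s\subseteq t$, and by symmetry, $t\subseteq s$. So $s=t\in C_\bM$.

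Taking $I=W$ and one flow of each type, the formula gives a limit for every ultrafilter on $W$, so $W$ is compact. The formula also determines the limit of every ultrafilter in any Hausdorff topology which satisfies it, and this proves uniqueness. Finally, if $H$ and $\cB$ are countable, then so is the subbase, and a second countable compact Hausdorff space is metrizable.
\end{proof}

Combining the two theorems with Proposition~\ref{Prop:LC} gives the locally compact case.

\begin{cor}
\label{Cor:LC}
Let $G$ be locally compact. For any flows $X$ and $Y$, we have $X\preceq_G Y$ iff $\tp_G(X)\subseteq\tp_G(Y)$. The weak types of all flows form a compact Hausdorff space in which ultracoproducts compute ultralimits, and this space is metrizable if $G$ is second countable. \qed
\end{cor}

We close by explaining why the sets in an $\eta$-realization are allowed to coincide.

\begin{exa}
Let $G=\mathbb{R}/\mathbb{Z}$ and $X_n=G/\la 1/n\ra$ for $n\ge1$. Any two points of $X_n$ differ by a rotation through at most $1/n$, so the oscillation on $X_n$ of any continuous function on $Z$ tends to $0$. Hence $\ult X_n$ is a single point when $\cU$ is non-principal. The pattern with two vertices and no covers or edges is realized by every $X_n$, but not by this ultracoproduct. In particular, the partial converse to \L o\'s's theorem in \cite[Proposition 8.6(2)]{Z} should be read without the requirement that realizations be injective. The proofs above are valid both with and without the word ``distinct'' in Definition~\ref{Def:Type}.
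\end{exa}

\end{document}
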